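# A short proof of the free energy formula and the wandering exponents of the high-dimensional elastic polymer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Arous and Kivimae computed the free energy, overlap law, mean-squared displacement and wandering exponents of the elastic polymer in the limit of infinite dimension. Their proof spans three papers. We give a short proof directly from the definition of the model, using no result of those papers and no theorem of spin glass theory.

## 1. The theorem

### The model

Let $h=L^{-1/2}$, let $\Lambda_L=h\mathbb Z/\sqrt L\,\mathbb Z$, and let $\Delta_L$ be $h^{-2}$ times the Laplacian of this cycle. Real positions are rounded down into $\Lambda_L$. A configuration is $u=(u_x)_{x\in\Lambda_L}$ with $u_x\in\mathbb R^N$. Under $E_u$, its $N$ coordinates are independent centered Gaussian vectors with inverse covariance $\beta h(\mu-t\Delta_L)$, where $\beta,\mu,t>0$. The partition function is
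$$Z_{N,L}=E_u\exp\Big(-\beta\sqrt h\sum_xV_x(u_x)\Big).$$
The $V_x$ are independent centered Gaussian fields on $\mathbb R^N$ with covariance $NB(|y-y'|^2/N)$. Here $B(s)=\int e^{-as}\nu(da)$ for a nonzero finite measure $\nu$ on $(0,\infty)$ with an exponential moment. Gibbs averages are written $\langle\cdot\rangle$.

Replacing $(\mu,t,B)$ by $(\beta\mu,\beta t,\beta^2B)$, we take $\beta=1$. Put
$$\xi(s)=B(2s),\qquad p=-\xi',\qquad \theta(s)=\xi(0)-\xi(s)-sp(s)=\int_0^sr\xi''(r)\,dr .$$
These functions extend continuously to $[0,\infty]$. We have $p>0$ and $\xi''>0$ on $[0,\infty)$, and $sp(s)\to0$ at infinity.

The order parameter is the law $\rho$ of $S_x=|u_x-u'_x|^2/2N$ for two replicas $u,u'$. For a probability measure $\rho$ on $[0,\infty]$, write
$$m(s)=\rho((s,\infty]),\qquad \delta(s)=\int_0^sm(r)\,dr .$$
If $\rho$ is supported in $[a,q]$ for some $a>0$, define
$$\mathcal P(q,\rho)=\frac12\Big[\int_a^q\frac{ds}{4t\delta(s)^2}-\frac1{4ta}+\int_0^qmp\,ds-\mu q+\sqrt{\mu/t}\Big],$$
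which does not depend on $a$. For $0<s\le q$, define
$$\pi(s)=\int_s^q\frac{dr}{2t\delta(r)^3},\qquad f(s)=\int_s^q(p-\pi)\,dr .$$

**Theorem.**

**(a)** Exactly one such pair $(q,\rho)$ satisfies the critical point equations
$$\delta(q)=\frac1{2\sqrt{t\mu}},\qquad \operatorname{supp}\rho\subset\operatorname{argmax}f.\tag{1}$$

**(b)** Almost surely and in expectation,
$$\lim_{L\to\infty}\lim_{N\to\infty}\frac{\log Z_{N,L}}{N\sqrt L}=\sup_{q'}\inf_{\rho'}\mathcal P(q',\rho')=\mathcal P(q,\rho).$$

**(c)** In the same double limit, $E\langle\,|\,|u_x|^2/N-q\,|\,\rangle\to0$. The law of $u_x\cdot u_x'/N$ under $E\langle\cdot\rangle$ tends to the image $\zeta$ of $\rho$ under $s\mapsto q-s$.

**(d)** In the same double limit, $E\langle|u_x-u_y|^2\rangle/N\to\mathcal H_\mu(x-y)$, where
$$\mathcal H_\mu(x)=2\int_0^q\chi\Big(\frac{|x|}{2t\delta(s)}\Big)ds,\qquad \chi(z)=1-(1+z)e^{-z}.$$

**(e)** Let $B(s)=ge^{-as}$ or $B(s)=g(a+s)^{-\gamma}$, with $g,a,\gamma>0$. Then $\lim_{\mu\to0}\mathcal H_\mu(x)$ exists and is $\asymp|x|^{2\eta}$ for $|x|\ge1$.

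- In the exponential case and for $\gamma\ge1$, we have $\eta=1/2$, and $\operatorname{supp}\rho$ has at most two points.
- For $\gamma<1$, we have $\eta=\frac3{2(\gamma+2)}$, and $\operatorname{supp}\rho$ is an interval, nondegenerate for small $\mu$.

### Previous work

The theorem was predicted by Mézard and Parisi [MP] and proved by Ben Arous and Kivimae [BK3, Theorems 1.2–1.4, 1.7, 1.15, 1.16, 1.19, 1.20, 1.27, 1.29]. They state it in terms of $(q,\zeta)$. Their further descriptions of the phase diagram are derived from (1) by calculus and are not repeated here.

Our statement corrects two slips in [BK3], neither of which affects the exponents.

- The integral $\int_{\mathbb R}(\mu+4\pi^2t\omega^2)^{-1}d\omega=1/(2\sqrt{t\mu})$ is evaluated there as $1/\sqrt{t\mu}$. So $t$ should be read as $4t$ in their formulas, except inside the Green function $\mathbb G_{x,t}(\mu)=(e^{-|x|\sqrt{\mu/t}}-1)/(2\sqrt{t\mu})$.
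- In their Definition 1.6, the $\delta$ in the argument of $\mathbb G'$ should be squared, as it is in their proof.

Their displacement formula is then (d), because $-\frac d{dy}\mathbb G_{x,t}(1/(4ty^2))=\chi(|x|/(2ty))$.

Theirs is the only earlier proof I know. It has three stages.

1. [BK1] reduces the model at fixed $L$ to products of spheres and proves a Parisi formula with one order parameter per site. It uses Ruelle cascades, Talagrand's positivity principle, the spherical cavity method, and Panchenko's ultrametricity and synchronization theorems [P2, P3].
2. [BK2] reduces this formula to a single order parameter.
3. [BK3] controls the resulting noncompact saddle point problem as $L\to\infty$ and analyzes its solution.

### What is new

The contribution is the proof, which rests on four simplifications.

- One Gaussian integration by parts (Lemma 2) replaces ultrametricity and synchronization.
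- We work with distances instead of overlaps. Since $\xi$ is convex on the whole range of $S_x$, no spheres or positivity principle are needed.
- The Golden–Thompson inequality reduces the $L$ order parameters to one.
- The free energy becomes the minimum of a strictly convex functional on a compact set that does not depend on $L$ or $\mu$. The limits $L\to\infty$ and $\mu\to0$ of the minimizer then need no a priori estimates.

The last point also gives existence of the limit in (e). In the short-range case, [BK3] bounds only the upper and lower limits.

Beyond elementary analysis, we use Gaussian integration by parts, Gaussian concentration, and the Golden–Thompson inequality $\operatorname{tr}e^{A+A'}\le\operatorname{tr}e^Ae^{A'}$ for real symmetric matrices.

Several ideas are borrowed, and all are proved here in the form needed. The interpolations come from Guerra [G] and Guerra–Toninelli [GT], and the cavity scheme from [ASS]. Combining self-averaging with integration by parts is due to Ghirlanda and Guerra [GG]. Mourrat [M] derived a statement like Lemma 2 from ultrametricity; see [EK] for recent related results. Differentiating a sharp upper bound follows [P1], and the zero count in Section 6 follows [CS] and [BK3]. For a general duality between Parisi and Crisanti–Sommers formulas, related to Section 5, see [CIM].

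## 2. Layered free energies

Fix $k\ge1$. Let $z_0,\dots,z_{k-1}$ be independent Gaussian families, called *levels*, and let $z_k=u$ be an independent configuration. For $H=H(z_0,\dots,z_k)$, define
$$X_k=H,\qquad X_{j-1}=\frac kj\log E_{z_j}e^{jX_j/k},\qquad \Phi(H)=EX_0 .$$
The factors $e^{j(X_j-X_{j-1})/k}$ are transition densities. Their product
$$W=\exp\Big(H-\frac1k\sum_{j=0}^{k-1}X_j\Big)\tag{2}$$
is the density of a probability measure $\mathbb Q$.

Write $\mathbb Q_j$ and $\operatorname{Var}_j$ for the conditional mean and variance under $\mathbb Q$ given $z_0,\dots,z_j$. Write $\langle\cdot\rangle_j$ for the full expectation when $z_0,\dots,z_j$ are drawn from $\mathbb Q$ and then $u,u'$ are drawn independently from $\mathbb Q_j$. For $k=1$, $X_0$ is the usual log-partition function and $\langle\cdot\rangle_0=E\langle\cdot\rangle$.

Differentiating the recursion in a parameter gives
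$$\dot X_{j-1}=\mathbb Q_{j-1}\dot X_j,\qquad \ddot X_{j-1}=\mathbb Q_{j-1}\ddot X_j+\tfrac jk\operatorname{Var}_{j-1}\dot X_j.$$
Thus, along $H+\varepsilon G$,
$$\dot X_j=\mathbb Q_jG,\qquad \ddot X_j\ge\tfrac1k\operatorname{Var}_jG.\tag{3}$$
The functional $\Phi$ is monotone, convex, and additive over independent systems.

Suppose $H_\tau=U_\tau(u)+\sum_{j<k}G_{j,\tau}(u)$, where $U_\tau$ is deterministic and $G_{j,\tau}$ is a centered Gaussian field at level $j$. Let $C_j$ be the covariance of $G_{0,\tau}+\dots+G_{j,\tau}$. Integrate $\mathbb Q\dot G_{i,\tau}$ by parts against (2). Only $H$ and the $X_j$ with $j\ge i$ depend on $z_i$, so summing over $i$ gives Guerra's formula
$$\frac d{d\tau}\Phi(H_\tau)=\mathbb Q\dot U+\frac12\mathbb Q\,\dot C_{k-1}(u,u)-\frac1{2k}\sum_{j=0}^{k-1}\langle\dot C_j(u,u')\rangle_j .\tag{4}$$

The fields below are either smooth with bounded variance, or linear in $u$. In the linear case, the quadratic forms in the recursion stay positive definite (Lemma 4). This supplies the integrability needed for these differentiations.

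Level $0$ will always enter through a field of variance $O(N)$. By (3), $X_0$ is then $O(\sqrt N)$-Lipschitz in $z_0$. Hence it has Gaussian concentration, with $\operatorname{Var}X_0=O(N)$.

**Lemma 1 (self-averaging).** Consider a sequence of systems with $\operatorname{Var}X_0(H_N+\varepsilon G_N)=O(N)$ for small $\varepsilon$. Suppose that, as $\varepsilon\to0$ from either side,
$$\limsup_N\tfrac1N\big[\Phi(H_N+\varepsilon G_N)-\Phi(H_N)\big]\le b\varepsilon+o(\varepsilon).$$
Then $\mathbb Q|G_N/N-b|\to0$.

*Proof.* Subtracting $Nb$ from $G_N$, assume $b=0$. Jensen's inequality at each step of the recursion gives $X_0(H+\varepsilon G)-X_0(H)\ge k\log\mathbb Q_0e^{\varepsilon G/k}$. So for $\varepsilon>0$,
$$\varepsilon\,\mathbb Q_0|G|\le k\log\mathbb Q_0\big(e^{\varepsilon G/k}+e^{-\varepsilon G/k}\big)\le k\log2+\max_\pm X_0(H\pm\varepsilon G)-X_0(H).$$
Take expectations and divide by $\varepsilon N$. Let $N\to\infty$, using the variance bound, and then let $\varepsilon\to0$. ∎

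The next lemma is the key step. It says that, for large $k$, the level at which two replicas separate nearly determines their covariance.

**Lemma 2 (synchronization).** Fix $k\ge3$ and nonzero numbers $w_1,\dots,w_{k-1}$. Consider a sequence of systems, indexed by $n\to\infty$, with
$$H=H'+\sum_{j=1}^{k-1}w_jV_j(u).$$
Here $V_j$ is a centered Gaussian field at level $j$ with covariance $n\,c(u,u')$, where $c(u,u)\le K$. The disorder in $H'$ is independent of the $V_j$.

Suppose $\mathbb Q|V_j(u)/n-b_j|\to0$ for each $j$, and put $r_j=k(b_{j+1}/w_{j+1}-b_j/w_j)$. Then $0\le r_1\le\dots\le r_{k-2}\le K$, and
$$\limsup_n\sum_{j=1}^{k-2}\big\langle(c(u,u')-r_j)^2\big\rangle_j\le2K^2 .$$

*Proof.* Write $c(u,u')=\phi(u)\cdot\phi(u')$ with $\phi(u)\in\ell^2$, and $V_j=\sqrt n\,g_j\cdot\phi$ with $g_j$ standard Gaussian. Put
$$M_j=\mathbb Q_j\phi(u),\qquad Y_j=\phi(u)\cdot M_j .$$
Fix $1\le j\le k-2$. For fixed $u$, let $\partial$ be the derivative in $(g_j,g_{j+1})$ in the direction
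$$n^{-1/2}\big(\phi(u)/w_j,\,-\phi(u)/w_{j+1}\big).$$

This direction preserves $w_jg_j+w_{j+1}g_{j+1}$. It therefore leaves unchanged $H$, $M_{j+1}$, and all $X_i$ with $i\ne j$. The quantities $X_j$ and $M_j$ see only the change in $g_j$, which perturbs the Hamiltonian by the function $c(u,\cdot)$. By (2) and (3),
$$\partial\log W=-Y_j/k,\qquad \partial Y_{j+1}=0,\qquad k\,\mathbb Q\,\partial Y_j\ge\langle(c(u,u')-Y_j)^2\rangle_j .$$

Let $A=(V_j(u)/w_j-V_{j+1}(u)/w_{j+1})/n$. Gaussian integration by parts gives $E[AW\psi]=E[\partial(W\psi)]$. By hypothesis, $\mathbb Q|kA+r_j|\to0$. Hence, when $\psi$ and $\partial\psi$ are uniformly bounded,
$$\mathbb Q[(Y_j-r_j)\psi]=k\,\mathbb Q\,\partial\psi+o(1).$$
We make three choices of $\psi$.

- Taking $\psi=1$ gives $\mathbb Q|M_j|^2\to r_j$. Since $(M_j)$ is a martingale with $|M_j|^2\le K$, the first claim follows.
- Taking $\psi=Y_j-r_j$ gives $\langle(c-Y_j)^2\rangle_j\le\mathbb Q(Y_j-r_j)^2+o(1)$.
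- Taking $\psi=Y_{j+1}-r_j$ shows that $Y_j-r_j$ and $Y_{j+1}-r_j$ are asymptotically orthogonal. So $\mathbb Q(Y_j-r_j)^2\le\mathbb Q(Y_{j+1}-Y_j)^2+o(1)$.

Since $Y_j$ is the mean of $c(u,u')$ over $u'$,
$$\langle(c-r_j)^2\rangle_j=\langle(c-Y_j)^2\rangle_j+\mathbb Q(Y_j-r_j)^2\le2K\,\mathbb Q|M_{j+1}-M_j|^2+o(1).$$
The expected squared martingale increments sum to at most $K$. ∎

## 3. The free energy at fixed length

In Sections 3 and 4, the $N$ coordinates of $u$ are independent with law $\mathcal N(0,D^{-1})$, where $D$ is a positive definite $L\times L$ matrix. Let $Z_N=E_u\exp\sum_xV_x(u_x)$, where $V_x$ has covariance $N\xi(S_x)$. Put
$$\mathsf G(\lambda)=(D+\lambda)^{-1},\qquad R(\lambda)=L^{-1}\operatorname{tr}\mathsf G(\lambda).$$
For a probability measure $\rho$ on $[0,\infty]$, define
$$\lambda(s)=\int_s^\infty m\xi''\,dr,\qquad \mathcal E(\rho)=\frac12\int_0^\infty(1-m)R(\lambda(s))\,\xi''\,ds,\qquad \mathcal G(\rho)=\mathcal E(\rho)+\frac12\int\theta\,d\rho .$$
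These measures form a weakly compact set, on which $\mathcal E$ and $\mathcal G$ are continuous.

**Proposition 3.** For all $D$ and $N$, $\frac1{NL}E\log Z_N\le\min\mathcal G$. If $D$ is circulant, then $\frac1{NL}\log Z_N\to\min\mathcal G$ almost surely and in mean.

### Linear fields

For each site choose $\infty=s_{x,0}\ge s_{x,1}\ge\dots\ge s_{x,k-1}\ge0$, and let $\rho_x$ be the empirical measure of these $k$ points. Put $p_{x,j}=p(s_{x,j})$ and $d_{x,j}=p_{x,j}-p_{x,j-1}\ge0$. With independent standard Gaussian vectors $g_{x,j}$ at level $j$, define
$$T_\tau(u)=\sum_x\sum_{j=1}^{k-1}\Big(\sqrt{\tau d_{x,j}}\;g_{x,j}\cdot u_x-\frac{\tau j}{2k}d_{x,j}|u_x|^2\Big).$$
We have $\sum_j\frac jkd_{x,j}=p_{x,k-1}-\frac1k\sum_jp_{x,j}$. Therefore the contribution of $T_\tau$ to (4) is
$$\frac1{2k}\sum_{x,j}p_{x,j}\big\langle\tfrac12|u_x-u_x'|^2\big\rangle_j .\tag{5}$$

**Lemma 4.** Let $N=1$ and $H=T_1$.

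1. If all $\rho_x$ equal $\rho$, then $\Phi(T_1)=L\mathcal E(\rho)$.
2. If $D$ is circulant, then $\Phi(T_1)\ge\sum_x\mathcal E(\rho_x)$.
3. $\mathbb Q|u|^4\le C$, where $C$ depends only on $D$ and $\xi$.

*Proof.* Let $\lambda_{x,j}=\sum_{i\le j}\frac ikd_{x,i}$ and $D_j=D+\operatorname{diag}_x(\lambda_{x,j})$. Put $\ell_j=\log\det D_j-\log\det D$. Successive Gaussian integrations give $X_j=\frac12y_j\cdot D_j^{-1}y_j+\text{const}$, where $y_j$ is the linear field accumulated up to level $j$. Collecting the constants gives
$$2\Phi(T_1)=\sum_{j=1}^{k-1}\Big(\frac kj-1\Big)(\ell_j-\ell_{j-1})=\sum_{j=1}^{k-1}\frac{k\,\ell_j}{j(j+1)}.\tag{6}$$

In case 1, we have $\lambda_{x,j}=\lambda(s_j)$, and $m=j/k$ on $(s_j,s_{j-1})$. The $j$th term of the first sum is therefore $L\int_{s_j}^{s_{j-1}}(1-m)R(\lambda)\xi''\,ds$.

In case 2, $e^{-rD}$ has constant diagonal. By Golden–Thompson,
$$\ell_j=\int_0^\infty\operatorname{tr}(e^{-rD}-e^{-rD_j})\frac{dr}r\ \ge\ \frac1L\sum_x\int_0^\infty(1-e^{-r\lambda_{x,j}})\operatorname{tr}e^{-rD}\,\frac{dr}r=\frac1L\sum_x\log\frac{\det(D+\lambda_{x,j})}{\det D}.$$
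Insert this in the second sum in (6) and use case 1.

For claim 3, the first sum in (6) and concavity of $\log\det$ give $0\le2\Phi(T_1)\le Lp(0)\|D^{-1}\|$. Take $\varepsilon=1/(4\|D^{-1}\|)$. Adding $\varepsilon|u|^2$ to $H$ replaces $D$ by $D-2\varepsilon$ and adds a constant depending only on $D$. By convexity,
$$\varepsilon\,\mathbb Q|u|^2\le\Phi(T_1+\varepsilon|u|^2)-\Phi(T_1)\le C.$$
Since $u$ is centered Gaussian under $\mathbb Q$, its fourth moment is bounded too. ∎

### Upper bound

For later use, let the $V_x$ be any i.i.d. smooth centered Gaussian fields of bounded variance, and restrict $u$ to a set $\Omega$ of positive measure. Put $\Gamma_x(u,u')=E(V_x(u_x)-V_x(u'_x))^2/2N$.

Take all $\rho_x=\rho$, place the $V_x$ at level $0$, and set $H_\tau=\sqrt\tau\sum_xV_x+T_{1-\tau}$. By (4) and (5),
$$\frac d{d\tau}\Phi(H_\tau)=\frac N{2k}\sum_{x,j}\langle\Gamma_x-p(s_j)S_x\rangle_j.$$
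At $\tau=0$, dropping the restriction to $\Omega$ gives $\Phi(H_0)\le NL\mathcal E(\rho)$. Hence
$$\frac1{NL}E\log E_u\big[1_\Omega\, e^{\sum_xV_x}\big]\le\mathcal E(\rho)+\frac12\int\sup_{x,\ u,u'\in\Omega}\{\Gamma_x-p(s)S_x\}\,\rho(ds).\tag{7}$$
The supremum is continuous in $s\in[0,\infty]$, and our empirical measures are dense as $k$ varies. So (7) holds for every $\rho$.

For the original fields, $\Gamma_x=\xi(0)-\xi(S_x)$. Convexity of $\xi$ bounds the supremum by $\theta(s)$. This proves the upper bound in Proposition 3.

### Lower bound

Let $D$ be circulant. Fix $k\ge3$ and $\kappa>0$.

**Step 1: perturb.** Let $V_{x,j}$ be independent copies of $V_x$ at level $j$. Set $w_{x,0}=1$, let $w=(w_{x,j})_{j\ge1}$ be free parameters, and define
$$F_N(w)=\Phi\Big(\sum_x\sum_{j=0}^{k-1}w_{x,j}V_{x,j}(u_x)\Big).$$
Then $F_N(0)=E\log Z_N$, and $0\le F_N(w)\le C_wN$ by Jensen's inequality.

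Split $N_1+N_2$ coordinates into two blocks, with distances $S^1_x$ and $S^2_x$. Convexity gives
$$(N_1+N_2)\xi(S_x)\le N_1\xi(S_x^1)+N_2\xi(S_x^2),$$
with equality for $u=u'$. Interpolating these covariances linearly in (4) yields $F_{N_1+N_2}\ge F_{N_1}+F_{N_2}$. Thus $F_N/N$ converges to a finite convex function $F$.

Fix a point $w$ with nonzero entries at which $F$ is differentiable. Almost every $w$ qualifies. By Lemma 1, $V_{x,j}/N\to\partial F/\partial w_{x,j}$ in $L^1(\mathbb Q)$ for $j\ge1$. At each site, Lemma 2 then provides nondecreasing numbers $r_{x,j}\in[0,\xi(0)]$, determined by $w$ and $\nabla F(w)$.

Define $s_{x,j}\in[0,\infty]$ by $\xi(s_{x,j})=r_{x,j}$ for $1\le j\le k-2$, and put $s_{x,0}=\infty$ and $s_{x,k-1}=0$. Use these points to define $T$.

**Step 2: add one dimension.** Let $v\sim\mathcal N(0,D^{-1})$ be a new coordinate. For $\tau\in[0,1]$, put
$$e_x=\frac{(v_x-v_x')^2}2,\qquad S_x^\tau=\frac{NS_x+\tau e_x}{N+\tau}.$$
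Let $V_{x,j}^\tau(u_x,v_x)$ have covariance $(N+\tau)\xi(S^\tau_x)$. Such fields are obtained by evaluating fixed isotropic fields on $\mathbb R^{N+1}$ at $(u_x,\sqrt\tau v_x)/\sqrt{N+\tau}$ and multiplying by $\sqrt{N+\tau}$. Set
$$\varphi_N(\tau,w)=\Phi\Big(\sum_{x,j}w_{x,j}V^\tau_{x,j}+T_{1-\tau}(v)-(1-\tau)\kappa\sum_xv_x^4\Big).$$
At $\tau=0$ the systems $u$ and $v$ are independent. By convexity of $\Phi$ and Lemma 4,
$$\varphi_N(0,w)\ge F_N(w)+\sum_x\mathcal E(\rho_x)-C\kappa,\qquad \varphi_N(1,w)=F_{N+1}(w).\tag{8}$$

The $\tau$-derivative of $(N+\tau)\xi(S_x^\tau)$ is $\xi(0)-\theta(S_x^\tau)-p(S_x^\tau)e_x$. This is at most its diagonal value $\xi(0)$, so the fields $V^\tau_{x,j}$ with $j\ge1$ contribute nonnegatively to (4). Dropping them and using (5),
$$\begin{aligned}\partial_\tau\varphi_N&\ge\frac1{2k}\sum_{x,j}\big\langle\theta(S_x^\tau)+(p(S_x^\tau)-p_{x,j})e_x+2\kappa v_x^4\big\rangle_j\\&\ge\frac1{2k}\sum_{x,j}\Big\langle\theta(S_x^\tau)-\frac{(p(S_x^\tau)-p_{x,j})^2}{2\kappa}\Big\rangle_j .\end{aligned}\tag{9}$$
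The second line follows from $\langle e_x^2\rangle_j\le4\mathbb Qv_x^4$ by completing the square.

**Step 3: synchronize.** With $T$ held fixed, (8) and (9) hold for every parameter $w'$ in place of $w$. The right side of (9) is bounded uniformly in $N$, so
$$F_N(w')-O(1)\le\varphi_N(\tau,w')\le F_{N+1}(w')+O(1).$$
Thus $\varphi_N(\tau,\cdot)/N\to F$ for every $\tau$. Lemmas 1 and 2 therefore apply to the interpolating system at $w$, with $n=N+\tau$ and the same numbers $r_{x,j}$. Bounding the terms $j=0$ and $j=k-1$ trivially,
$$\limsup_N\sum_{j=0}^{k-1}\big\langle(\xi(S^\tau_x)-\xi(s_{x,j}))^2\big\rangle_j\le4\xi(0)^2 .$$

The function $\xi$ is continuous and injective on the compact set $[0,\infty]$. Hence there is $C_\kappa$ such that, for all $S,s\in[0,\infty]$,
$$\theta(S)-\frac{(p(S)-p(s))^2}{2\kappa}\ge\theta(s)-\kappa-C_\kappa(\xi(S)-\xi(s))^2 .$$
Insert this in (9), integrate in $\tau$, and use (8) and Fatou's lemma:
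$$F(w)\ge\liminf_N\big(F_{N+1}(w)-F_N(w)\big)\ge\sum_x\mathcal G(\rho_x)-C\kappa-\frac{C'_\kappa}k .$$
The constants do not depend on $k$ or $w$, and the sum is at least $L\min\mathcal G$. Let $w\to0$, using continuity of $F$. Then let $k\to\infty$ and finally $\kappa\to0$. This gives $\lim_NN^{-1}E\log Z_N\ge L\min\mathcal G$.

Gaussian concentration and the Borel–Cantelli lemma give almost sure convergence. Proposition 3 is proved. ∎

## 4. The minimizer and the Gibbs measure

**Lemma 5.** Let $R$ be any smooth, positive, strictly convex function on $[0,\infty)$ with $R'<0$. Then $\mathcal G$ has a unique minimizer $\rho$. For this minimizer define
$$\sigma(s)=R(\lambda(0))-\int_0^sR'(\lambda(r))\xi''(r)\,dr,\qquad q=\sigma(\infty),\qquad I(s)=\int_0^s(r-\sigma(r))\xi''(r)\,dr .$$
Every point of $\operatorname{supp}\rho$ minimizes $I$, lies in $(\sigma(0),q)$, and is fixed by $\sigma$. Moreover,
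$$R(\lambda(s))=\delta(\sigma(s))\qquad(0\le s\le\infty).\tag{10}$$

*Proof.* Since $\lambda'=-m\xi''$,
$$2\mathcal G(\rho)=\int_0^\infty\big[R(\lambda(s))+s\,m(s)\big]\xi''(s)\,ds-\int_0^{\lambda(0)}R .\tag{11}$$
The map $\rho\mapsto\lambda$ is affine and injective, so $\mathcal G$ is strictly convex. By compactness it has a unique minimizer.

By Fubini's theorem, the derivative of (11) from $\rho$ toward $\rho'$ is $\int I\,d(\rho'-\rho)$. So $\rho$ is supported on the minimizers of $I$. The function $\sigma$ is positive, bounded and strictly increasing. Hence $I'<0$ on $[0,\sigma(0)]$ and $I'>0$ on $[q,\infty)$. The minimizers of $I$ lie in between and satisfy $\sigma(s)=s$.

Finally, $\frac d{ds}R(\lambda(s))=m\sigma'$, so
$$R(\lambda(s))=\sigma(0)+\int_0^sm\sigma'\,dr=\int\sigma(r\wedge s)\,\rho(dr)=\int(r\wedge\sigma(s))\,\rho(dr)=\delta(\sigma(s)).\qquad∎$$

**Proposition 6.** Let $D$ be circulant, take $(q,\rho)$ from Lemma 5, and put
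$$\mathsf C=\mathsf G(\lambda(0))-\int_0^\infty\mathsf G'(\lambda(s))\xi''(s)\,ds,\tag{12}$$
so that $\mathsf C_{xx}=q$. As $N\to\infty$, $E\langle|u_x\cdot u_y/N-\mathsf C_{xy}|\rangle\to0$. The law of $u_x\cdot u'_x/N$ tends to the image of $\rho$ under $s\mapsto q-s$.

*Proof.* We use Lemma 1 twice, with $k=1$.

*Quadratic observables.* Let $A$ be a symmetric matrix. Adding $\varepsilon\sum A_{xy}u_x\cdot u_y$ to the Hamiltonian replaces $D$ by $D-2\varepsilon A$ and adds $-\frac N2\log\det(1-2\varepsilon AD^{-1})$ to $\log Z_N$. Apply the upper bound of Proposition 3 with $\rho$ held fixed. The resulting bound on $N^{-1}E\log Z_N$ is smooth in $\varepsilon$ and asymptotically sharp at $\varepsilon=0$. Its derivative there is
$$\operatorname{tr}AD^{-1}+\int_0^\infty(1-m)\operatorname{tr}\big[A(D+\lambda(s))^{-2}\big]\xi''\,ds=\operatorname{tr}A\mathsf C .$$
Lemma 1 gives the first claim.

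*Overlaps.* By the first claim, we can choose $\varepsilon_N\to0$ so that
$$\Omega=\{u:\max_x\big||u_x|^2/N-q\big|\le\varepsilon_N\}$$
has expected Gibbs mass tending to one. Restricting to $\Omega$ does not change limiting overlap laws. By concentration, it does not change the limiting mean free energy either.

Expand the covariance into positive definite kernels:
$$B(|y-y'|^2/N)=\sum_{r\ge0}\frac{(y\cdot y'/N)^r}{r!}\int(2a)^re^{-a(|y|^2+|y'|^2)/N}\nu(da).$$
Accordingly, $V_x$ is a sum of independent fields $V_x^{(r)}$. On $\Omega$ we have $u_x\cdot u_x'/N=q-S_x+o(1)$. So $V_x^{(r)}$ has covariance $N[c_r(q-S_x)^r+o(1)]$ there, with $c_r>0$.

Fix $r$, put $\omega(s)=c_r(q^r-(q-s)^r)$, and perturb the Hamiltonian by $\varepsilon G$ with $G=\sum_xV^{(r)}_x$. In (7) we now have
$$\Gamma_x=\xi(0)-\xi(S_x)+(2\varepsilon+\varepsilon^2)\omega(S_x)+o(1).$$
For large $N$, both $S_x$ and $\operatorname{supp}\rho$ lie in $[0,3q]$. On this interval,
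$$\xi(0)-\xi(S)-p(s)S\le\theta(s)-c(S-s)^2$$
for some $c>0$, and $\omega$ is Lipschitz. The supremum in (7) is therefore at most $\theta(s)+2\varepsilon\omega(s)+O(\varepsilon^2)+o(1)$.

Lemma 1 gives $E\langle G\rangle/NL\to\int\omega\,d\rho$. On the other hand, (4) and translation invariance give $E\langle G\rangle/NL=E\langle\omega(S_x)\rangle+o(1)$. Thus every moment of the overlap, which is bounded on $\Omega$, has the claimed limit. ∎

## 5. The continuum limit: proof of (a)–(d)

### Letting $L\to\infty$

The polymer is the model of Section 3 with $D=h(\mu-t\Delta_L)$ and with $h\xi$ in place of $\xi$. So Propositions 3 and 6 hold with normalization $N\sqrt L$, the original $\xi$, and $\mathsf G$ replaced by
$$\mathsf G_L(\lambda)=h^{-1}(\mu+\lambda-t\Delta_L)^{-1}.$$
In Fourier variables,
$$\mathsf G_L(\lambda)_{xy}=h\sum_{\omega\in h\mathbb Z\cap(-\frac1{2h},\frac1{2h}]}\frac{\cos2\pi\omega(x-y)}{\mu+\lambda+4th^{-2}\sin^2\pi h\omega}\ \longrightarrow\ \frac{e^{-|x-y|\sqrt{(\mu+\lambda)/t}}}{2\sqrt{t(\mu+\lambda)}} .$$
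Indeed, this is a Riemann sum whose denominator is at least $\mu+16t\omega^2$. By dominated convergence, it and its $\lambda$-derivative converge uniformly for $\lambda\in[0,p(0)]$.

The functionals $\mathcal G_L$ therefore converge uniformly to the functional $\mathcal G$ built from
$$R(\lambda)=\frac1{2\sqrt{t(\mu+\lambda)}} .$$
By compactness and uniqueness, their minimizers converge to its minimizer $\rho$. The minimum values and the entries of (12) converge as well.

This proves (c) for the pair $(q,\rho)$ of Lemma 5, and shows that the limiting free energy is $\mathcal G(\rho)$. It remains to put the answers in the stated form.

### The displacement

Let $\psi(y)=y(1-e^{-|x|/(2ty)})$, so that $\psi'(y)=\chi(|x|/(2ty))$. The limit of $\mathsf G_L(\lambda)_{00}-\mathsf G_L(\lambda)_{0x}$ is $\psi(R(\lambda))$. By (12) and (10), the limiting mean-squared displacement is
$$2\psi(\sigma(0))+2\int_0^\infty\psi'(\delta(\sigma(s)))\,\sigma'(s)\,ds=2\int_0^q\psi'(\delta(s))\,ds .$$
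Here we used $\delta(s)=s$ on $[0,\sigma(0)]$. This proves (d).

### The pair solves (1)

Taking $s=\infty$ in (10) gives the first equation.

Since $-R'=2tR^3$, (10) also gives $\sigma'=2t\,\delta(\sigma)^3\xi''$. Hence $\pi(\sigma(r))=p(r)$. For $0<s\le q$ and $r\ge0$, let
$$J(s,r)=\int_s^q\pi+s\,p(r)+\theta(r).$$
This function is convex in $s$, with minimum at $s=\sigma(r)$. Also $\frac d{dr}J(\sigma(r),r)=I'(r)$. So for $b\in\operatorname{supp}\rho$ and $s\in(0,q]$, Lemma 5 gives
$$J(s,s)\ge J(\sigma(s),s)\ge J(\sigma(b),b)=J(b,b).$$
Since $J(s,s)=\xi(0)-\xi(q)-f(s)$, the point $b$ maximizes $f$.

### The values agree

Take $a=\sigma(0)$ in the definition of $\mathcal P$. By (10), $1/(4t\delta(\sigma)^2)=\mu+\lambda$. Therefore
$$\int_a^q\frac{ds}{4t\delta^2}=\int_0^\infty(\mu+\lambda)\sigma'\,ds=\mu q-\frac1{4ta}+\int_0^\infty\sigma m\xi''\,ds .$$
We also have $\int_0^q mp=\int_0^\infty\delta\xi''$ and $\int_0^{\lambda(0)}R=\frac1{2ta}-\sqrt{\mu/t}$. Comparing with (11),
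$$2\mathcal P(q,\rho)-2\mathcal G(\rho)=\int_0^\infty\big[\delta(s)+m(s)(\sigma(s)-s)-\delta(\sigma(s))\big]\xi''(s)\,ds .$$
The increasing map $\sigma$ fixes $\operatorname{supp}\rho$, so no support point lies strictly between $s$ and $\sigma(s)$. Thus $\delta$ is affine between these two points, and the integral vanishes.

### Saddle point and uniqueness

Now let $(q,\rho)$ be any solution of (1). The functional $\mathcal P(q,\cdot)$ is strictly convex. Its derivative from $\rho$ toward $\rho'$ is $\frac12\int f\,d(\rho-\rho')\ge0$. So $\rho$ is its unique minimizer.

For $y>0$, let $\rho^y$ be the image of $\rho$ under $s\mapsto s\wedge y$. For almost every $y$,
$$2\frac d{dy}\mathcal P(y,\rho^y)=\frac1{4t\delta(y)^2}-\mu+m(y)p(y).$$
By the first equation in (1), this is nonnegative, and it is zero for $y\ge q$. Hence $\mathcal P(y,\rho^y)\le\mathcal P(q,\rho)$ for all $y$. It follows that $\mathcal P(q,\rho)=\sup\inf\mathcal P$, which proves (b).

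Suppose $(q',\rho')$ is a second solution, with $q'\ge q$. Then
$$\mathcal P(q',\rho)=\mathcal P(q,\rho)=\mathcal P(q',\rho'),$$
so $\rho'=\rho$ by strict convexity. Since $f'(q)=-p(q)<0$, any support point $b$ is an interior maximum of $f$. Thus
$$p(b)=\int_b^q\frac{ds}{2t\delta(s)^3}.\tag{13}$$
This determines $q$ from $\rho$, which proves (a). ∎

## 6. The exponents: proof of (e)

Let $U=(2t\xi'')^{-1/3}$, so that $f''=(U^{-3}-\delta^{-3})/2t$. Equation (1) has two consequences.

1. On $\operatorname{supp}\rho$ we have $f'=0$ and $f''\le0$. In particular, $\delta\le U$ there.
2. Strictly between any two support points, $U-\delta$ has at least two zeros. Indeed, $f$ has equal values and zero derivative at both points, so Rolle's theorem applies twice.

Let $b_-\le b$ be the smallest and largest support points. Then $\delta(s)=s$ on $[0,b_-]$. Also $b\ge\delta(b)=1/(2\sqrt{t\mu})\to\infty$ as $\mu\to0$.

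For exponential $B$, the function $U$ is an increasing exponential. For the power law, $U$ is a positive multiple of $(a+2s)^{(\gamma+2)/3}$.

**Short range: exponential $B$, or $\gamma\ge1$.** Here $U$ is convex, and so is $U-\delta$. Suppose there were three support points. By fact 2, $U-\delta$ would have two zeros on each side of the middle one, so it would vanish near that point. The concave function $\delta$ would then be affine there, contradicting $\delta''=-\rho$.

So there are at most two support points. If there are two, $\delta$ is affine between them and meets $U$ twice, so its slope there is at least $U'(0)>0$. In either case,
$$\min(1,U'(0))\,s\le\delta(s)\le s\qquad(0\le s\le b).$$

**Long range: $\gamma<1$.** Here $U$ is strictly concave. On a gap in the support, $\delta$ would be affine and at most $U$ at both ends. It would then be strictly below $U$ inside the gap, contradicting fact 2. So $\operatorname{supp}\rho=[b_-,b]$.

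Since $b_-=\delta(b_-)\le U(b_-)$, the point $b_-$ is at most the unique positive fixed point of $U$, which does not depend on $\mu$. For small $\mu$ we therefore have $b_-<b$. Then $f$ is constant on $[b_-,b]$, so $\delta=U$ there. This gives
$$\delta(s)=\min(s,U(s))\qquad(0\le s\le b).$$

In both cases, uniformly for small $\mu$,
$$\delta(s)\asymp\min(s,s^\alpha)\qquad(0\le s\le b),\tag{14}$$
where $\alpha=1$ in the short-range case and $\alpha=(\gamma+2)/3$ in the long-range case.

**The massless limit.** As $\mu\downarrow0$, the functionals $\mathcal G=\mathcal G^\mu$ increase to a functional $\mathcal G^0$. It is finite at the point mass at $\infty$. By (11), it is strictly convex where finite.

Let $\rho_0$ be a limit of minimizers $\rho_{\mu_n}$ with $\mu_n\to0$. For every $\mu>0$ and every $\rho'$,
$$\mathcal G^\mu(\rho_0)\le\liminf_n\mathcal G^{\mu_n}(\rho_{\mu_n})\le\mathcal G^0(\rho').$$
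So $\rho_0$ is the unique minimizer of $\mathcal G^0$. By compactness, $\rho_\mu\to\rho_0$, and $\delta$ converges pointwise to the corresponding function $\delta_0$.

Now use (d) and $\chi(z)\asymp\min(1,z^2)$. On $[b,q]$ the function $\delta$ is constant, and (13) gives $q-b=2t\delta(b)^3p(b)$. This interval therefore contributes at most
$$Cx^2\delta(b)p(b)\le Cx^2\,b\,p(b)\longrightarrow0$$
to $\mathcal H_\mu(x)$. On $[0,b]$, the bound (14) and $\alpha>1/2$ allow dominated convergence. Thus, for $|x|\ge1$,
$$\lim_{\mu\to0}\mathcal H_\mu(x)=2\int_0^\infty\chi\Big(\frac{|x|}{2t\delta_0(s)}\Big)ds\asymp\int_0^\infty\min(1,x^2s^{-2\alpha})\,ds\asymp|x|^{1/\alpha}.$$
Hence $\eta=1/(2\alpha)$, which proves (e). ∎
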